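\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Liouville theorem for gradient systems]{A short proof of a Liouville theorem\\
for elliptic gradient systems\\ without scale invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quittner and Souplet proved that certain superlinear elliptic gradient systems, which need be
neither cooperative nor scale invariant, have no nontrivial bounded nonnegative solution in the
whole space or in a half-space. We give a short elementary proof of this theorem in its full
range of exponents. The Pohozaev identity is applied on spheres that miss a superlevel set of the
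solution. The mean value inequality shows that many spheres do so, and one integration by parts
controls the energy below the level. No Sobolev inequality on the sphere, Calder\'on--Zygmund
bound or Green kernel estimate is needed, and all dimensions are treated together.

As a complement, we extend the half-space result to the range of exponents known for the whole space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $n,m\ge1$ and let $\Omega$ be either $\R^n$ or $\R^n_+=\{x_n>0\}$. We study the system
\begin{equation}\label{sys}
-d_i\Delta u_i=f_i(U)\ \hbox{ in }\Omega\quad(1\le i\le m),\qquad U=0\ \hbox{ on }\partial\Omega,
\end{equation}
where $U=(u_1,\dots,u_m)$, the $d_i$ are positive constants, and the boundary condition is void
if $\Omega=\R^n$. A \emph{solution} is a continuous map $U:\overline\Omega\to[0,\infty)^m$ which
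lies in $W^{2,\ell}_{loc}(\Omega)$ for every finite $\ell$ and satisfies the equations a.e.\ and
the boundary condition. Put
$$p_S=\frac{n+2}{(n-2)_+},\qquad p^*=\min\Bigl\{p_S,\frac{n-1}{(n-3)_+}\Bigr\},$$
a fraction with denominator zero being read as $\infty$. Thus $p^*=p_S$ for $n\le4$ and
$p^*=(n-1)/(n-3)$ for $n\ge5$.

The model for nonexistence results is the theorem of Gidas and Spruck \cite{GS}.

\medskip
\noindent{\bf Theorem A.} {\it If $1<p<p_S$, the only solution of $-\Delta u=u^p$ in $\R^n$ is $u\equiv0$.}
\medskip

For cooperative systems, analogous results follow from the method of moving spheres \cite{RZ}.
Competition between the components changes the picture, as the Schr\"odinger system
\begin{equation}\label{schr}
-\Delta u=u^p-a\,u^{\frac{p-1}2}v^{\frac{p+1}2},\qquad
-\Delta v=v^p-a\,v^{\frac{p-1}2}u^{\frac{p+1}2},\qquad 0<a<1,
\end{equation}
shows. Part (i) below is due to Quittner and Souplet \cite{QS12}, and part (ii) to Bian and
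Yang \cite{BY}.

\medskip
\noindent{\bf Theorem B.} {\it {\rm(i)} If $1<p<p^*$, then \eqref{schr} has no nontrivial bounded solution in $\R^n$.

{\rm(ii)} If $n\ge5$, $p^*<p<p_S$ and $a$ is close to $1$, then such a solution exists.}
\medskip

In \cite[Theorem~2.1]{QS}, Quittner and Souplet extended part (i) to a general class of gradient
systems without scale invariance, and to the half-space. The aim of this note is to give a much
simpler proof of that result, which is restated as Theorem~\ref{thm1} below.

\subsection{Earlier methods and the present one}\label{methods}
The arguments closest to ours are the following.

\smallskip
$\bullet$ \emph{Pohozaev identity and functional inequalities on the sphere.}
This method goes back to Serrin and Zou \cite{SZ}. Souplet \cite{So09} turned it into a feedback
argument, which was adapted to gradient systems in \cite{QS12,So12}. The identity bounds
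$H(R)=\int_{\Omega\cap B_R}|U|^{p+1}$ by surface integrals. On a well chosen sphere, these are
bounded in turn by a negative power of $R$ times a sublinear power of $H(3R)$.

The only proof of Theorem~\ref{thm1} known to us, in \cite[Section~5]{QS}, is of this type. It
interpolates on the sphere between norms of $U$, $\nabla U$ and $D^2U$, uses Calder\'on--Zygmund
estimates, and discards four exceptional sets of radii. The potential and gradient terms are
treated separately, as are the cases $n=1$, $n=2$ and $n\ge3$. The half-space requires a further
a priori bound, obtained from Green kernel estimates and an iteration.

\smallskip
$\bullet$ \emph{Reduction of the half-space to the whole space.}
For scale invariant systems, Dancer and Weth \cite{DW} achieved this by combining a doubling
argument, a Harnack inequality and variational identities; see also \cite{DWW}.

\smallskip
$\bullet$ \emph{Superlevel sets along rays.}
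These appear in the recent proofs of the Lane--Emden conjecture \cite{OA,Mi}. Those arguments rely
on the monotonicity of the nonlinearities and reach the whole subcritical range. By
Theorem~B(ii), that range is false in the class considered here.

\smallskip
We keep the Pohozaev identity and the feedback principle, but we choose the sphere differently
and do no analysis on it. Fix a level $\lambda$. A point where $|U|\ge\lambda$ contributes a
definite amount to $H$. Hence, if $\lambda$ is a suitable power of $H(3R)/R$, half of the spheres
with radii in $[R,2R]$ contain no such point. Averaging the identity over these spheres involves
only the energy in $\{|U|<\lambda\}$, which is at most $C\lambda$ times the $L^1$ norm of
$\Delta U$, up to a cut-off term. This is already the feedback estimate.

The individual tools are classical. The choice of a point in Lemma~\ref{conc} is the device used
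by Schoen \cite{Sch} for harmonic maps, and is akin to the doubling lemma of \cite{PQS}. Using such
a lemma to find spheres that avoid a bad set is familiar from Ginzburg--Landau theory \cite{BBH}.
Lemma~\ref{low} is a form of the truncation estimate for $L^1$ data \cite{BG}, and
Lemma~\ref{apriori} uses the test-function method \cite{MP}. What we believe to be new is their
combination in this problem.

\subsection{Outline}
Section~\ref{results} states the results, and Section~\ref{proof1} contains the whole proof of
Theorem~\ref{thm1}. Section~\ref{proof2}, which is not needed for that proof, enlarges the range
of exponents in the half-space.

\section{Liouville type theorems}\label{results}

The system is of gradient type:
\begin{equation}\label{h0}
f=\nabla F,\qquad F\in C^1(\R^m),\qquad F(0)=0.
\end{equation}
Given $p\ge q>1$, we require that for every $M>0$ there be $c_M,C_M>0$ and $\xi\in(0,\infty)^m$
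such that, on $[0,M]^m$,
\begin{align}
|f(U)|&\le C_M|U|^q,\label{h1}\\
2nF(U)-(n-2)\,U\cdot f(U)&\ge c_M|U|^{p+1},\label{h2}\\
\xi\cdot f(U)&\ge c_M|U|^p.\label{h3}
\end{align}

\begin{theorem}[{\cite[Theorem~2.1]{QS}}]\label{thm1}
Let $1<p_0<p^*$ if $\Omega=\R^n$, and let $1<p_0<n/(n-2)_+$ if $\Omega=\R^n_+$. There is
$\eps_0=\eps_0(n,p_0)>0$ with the following property. If $p_0-\eps_0\le q\le p\le p_0+\eps_0$ and
\eqref{h0}--\eqref{h3} hold, then every bounded solution of \eqref{sys} vanishes identically.
\end{theorem}

The same lemmas lead to an improvement, which we have not found in the literature.

\begin{theorem}\label{thm2}
For $\Omega=\R^n_+$, Theorem~\ref{thm1} remains true for all $p_0\in(1,p^*)$.
\end{theorem}

\begin{remark}
(i) System \eqref{schr} satisfies \eqref{h0}--\eqref{h3} with $q=p<p_S$. So Theorem~B(ii) shows
that $p^*$ cannot be increased when $\Omega=\R^n$ and $n\ge5$.

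(ii) In \cite{QS} the normalization $F(0)=0$ is made during the proof. We put it in \eqref{h0}
because \eqref{h2} must be read with it. Indeed, for $n=3$ and $3<p<5$, the nonlinearity of
\cite[Section~3.1]{QS} that admits an explicit bounded solution would satisfy
\eqref{h1}--\eqref{h3} if a large constant could be added to $F$.
\end{remark}

\section{Proof of Theorem~\ref{thm1}}\label{proof1}

\subsection{Notation and preliminaries}
We take $\eps_0$ so small that $1<q\le p<p_S$, and set
$$\alpha=\frac2{p-1},\qquad b=\frac{q-1}2,\qquad \kappa=p+1-(n-1)b .$$
Since $p<p_S$, we have $p+1>n(p-1)/2\ge nb$, that is, $\kappa>b$.

Fix a bounded solution $U$. The positive constants $c,C$ may depend on $U$ and on the data, but
not on radii, levels or points. Since $\Delta U$ is bounded and $U=0$ on $\partial\Omega$, standard
regularity \cite[Chapter~9]{GT} gives $U\in W^{2,\ell}_{loc}(\overline\Omega)$ for all finite $\ell$,
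hence $U\in C^1(\overline\Omega)$. This serves only to justify the calculus below.

Multiplying $\xi$ by a constant, we may assume $\xi_id_i\ge1$. Put $w=\sum_i\xi_id_iu_i$. Then
$u_i\le w\le C|U|$, and the hypotheses give
\begin{equation}\label{w}
-\Delta w\ge cw^p,\qquad |\Delta U|\le Cw^q,\qquad |F(U)|\le Cw^{q+1}\qquad\hbox{in }\Omega.
\end{equation}
If $\Omega=\R^n_+$, we extend $w$ by zero. As $\partial_nw\ge0$ on $\partial\Omega$, Green's
formula shows that, for either domain,
\begin{equation}\label{sub}
\Delta w\ge-Cw^q\quad\hbox{in }\mathcal D'(\R^n).
\end{equation}
We write $B_R=B_R(0)$, $\Omega_R=\Omega\cap B_R$ and
$$H(R)=\int_{\Omega_R}w^{p+1},\qquad e_R=|\nabla U|^2+w^{q+1}+R^{-2}w^2.$$
Finally, $\varphi_R(x)=\varphi_1(x/R)$, where $\varphi_1\in C_c^\infty(B_3)$ is radial,
$0\le\varphi_1\le1$, and $\varphi_1=1$ on $B_2$.

The first lemma is the Pohozaev identity \cite{PS}, in the form used in \cite{QS12,QS}.

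\begin{lemma}\label{poh}
For all $r>0$, we have $H(r)\le Cr\int_{\Omega\cap\partial B_r}e_r\,d\sigma$.
\end{lemma}

\begin{proof}
Consider the vector field
$$\Psi=2F(U)x+\sum_id_i\bigl(2(x\cdot\nabla u_i)\nabla u_i-|\nabla u_i|^2x+(n-2)u_i\nabla u_i\bigr).$$
Differentiating and using \eqref{sys} and \eqref{h2}, we find
$$\nabla\cdot\Psi=2nF(U)-(n-2)\,U\cdot f(U)\ge cw^{p+1}.$$
On $\partial\Omega$ we have $x_n=u_i=x\cdot\nabla u_i=0$, so $\Psi_n=0$. On $\partial B_r$ we have
$|\Psi|\le Cre_r$ by \eqref{w}. Now apply the divergence theorem in $\Omega_r$.
\end{proof}

The second lemma measures what a point above the level $\lambda$ contributes to $H$.

\begin{lemma}\label{conc}
If $w(x_0)\ge\lambda>0$ and $\rho=\lambda^{-b}$, then
$\int_{B_\rho(x_0)}w^{p+1}\ge c\lambda^{\kappa-b}$.
\end{lemma}

\begin{proof}
Let $y$ maximize $(\rho-|x-x_0|)\,w^b(x)$ over $\overline B_\rho(x_0)$, and put $\mu=w(y)$,
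$\delta=\rho-|y-x_0|$. Comparison with $x_0$ gives $\delta\mu^b\ge1$. Hence
$\mu^{-b}\le\delta\le\rho$, and so $\mu\ge\lambda$.

In $B_{\delta/2}(y)$ we have $\rho-|x-x_0|\ge\delta/2$, hence $w^b\le2\mu^b$. By \eqref{sub},
$w+C_1\mu^q|x-y|^2$ is subharmonic in this ball, for some constant $C_1$. Take $r=c_1\mu^{-b}$,
with $c_1\le1/2$ and $C_1c_1^2\le1/2$. Then $r\le\delta/2$ and $C_1\mu^qr^2\le\mu/2$. By the mean
value inequality, the average of $w$ over $B_r(y)$ is at least $\mu/2$. Jensen's inequality and
$\kappa>b$ now give
$$\int_{B_\rho(x_0)}w^{p+1}\ge\int_{B_r(y)}w^{p+1}\ge c\mu^{p+1}r^n\ge c\mu^{\kappa-b}
\ge c\lambda^{\kappa-b}.\qedhere$$
\end{proof}

The third lemma bounds the energy below the level $\lambda$.

\begin{lemma}\label{low}
For all $R,\lambda>0$,
$$\int_{\Omega_{2R}\cap\{w<\lambda\}}e_R\le C\lambda\int_{\Omega_{3R}}(w^q+R^{-2}w).$$
\end{lemma}

\begin{proof}
Only the gradient term needs an argument. Let $\chi(t)=\sqrt{\lambda^2+t^2}-\lambda$. For $t\ge0$
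we have $0\le\chi\le t$, $0\le\chi'\le1$ and $\chi''>0$. Moreover $\chi''\ge1/(3\lambda)$ on
$[0,\lambda]$. Since $\chi(u_i)$ and its gradient vanish on $\partial\Omega$,
$$\int_\Omega\varphi_R\,\chi''(u_i)|\nabla u_i|^2
=\int_\Omega\bigl(\chi(u_i)\Delta\varphi_R-\varphi_R\,\chi'(u_i)\Delta u_i\bigr)
\le C\int_{\Omega_{3R}}(R^{-2}w+w^q).$$
The claim follows because $u_i<\lambda$ wherever $w<\lambda$.
\end{proof}

\subsection{The feedback estimate}

\begin{proposition}\label{key}
There is a constant $K>0$ such that, if $R,\lambda>0$ satisfy $\lambda^{-b}\le R$ and
$\lambda^\kappa\ge KH(3R)/R$, then
$$H(R)\le C\lambda\int_{\Omega_{3R}}(w^q+R^{-2}w).$$
\end{proposition}

\begin{proof}
Let $\rho=\lambda^{-b}$ and $Z=\{r\in[R,2R]:\ \max_{\partial B_r}w\ge\lambda\}$. If $r\in Z$, the
shell $\{r-\rho<|x|<r+\rho\}\subset B_{3R}$ contains a ball to which Lemma~\ref{conc} applies. By
Fubini's theorem,
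$$c\lambda^{\kappa-b}|Z|\le\int_R^{2R}\int_{\{r-\rho<|x|<r+\rho\}}w^{p+1}\,dx\,dr\le2\rho H(3R).$$
Thus $|Z|\le C\lambda^{-\kappa}H(3R)\le R/2$ if $K$ is large.

For $r\in[R,2R]\setminus Z$, the sphere $\partial B_r$ lies in $\{w<\lambda\}$, and Lemma~\ref{poh}
gives $H(R)\le CR\int_{\Omega\cap\partial B_r}e_R\,d\sigma$. Integrating over these $r$, we obtain
$$H(R)\le C\int_{\Omega_{2R}\cap\{w<\lambda\}}e_R,$$
and Lemma~\ref{low} finishes the proof.
\end{proof}

\subsection{An a priori estimate}
The next bound is classical in $\R^n$. In the half-space it replaces \cite[Proposition~5.1]{QS}.
The final interpolation is taken from there, but one convex weight now supplies both of the
integrals to be interpolated.

\begin{lemma}\label{apriori}
Let $1\le s\le p$ if $\Omega=\R^n$, and let $1<s<(p+1)/2$ if $\Omega=\R^n_+$. Then
$$\int_{\Omega_{2R}}w^s\le CR^{n-s\alpha},\qquad R>0.$$
\end{lemma}

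\begin{proof}
Take $h=1$ if $\Omega=\R^n$. If $\Omega=\R^n_+$, take $h=x_n^{1+\nu}$, where $\nu\in(0,1)$ is
defined by
$$s=\tfrac{1-\nu}2\,p+\tfrac{1+\nu}2,\qquad\hbox{that is,}\qquad s\alpha=p\alpha-1-\nu .$$
Let $\varphi=\varphi_R$ and $k=p\alpha$, so that $k-2=k/p$. As $\varphi$ is radial and constant in
$B_{2R}$, we have $|\partial_n\varphi|\le CR^{-2}|x_n|$. Hence
$|\nabla h\cdot\nabla\varphi|\le CR^{-2}h$ and
$$\Delta(h\varphi^k)\ge\varphi^k\Delta h-CR^{-2}h\varphi^{k/p}.$$
The function $h\varphi^k$ belongs to $W^{2,1}(\Omega)\cap C^1(\overline\Omega)$ and vanishes on
$\partial\Omega$ together with its gradient. Testing $-\Delta w\ge cw^p$ with it and using Young's
inequality, we get
$$\int_\Omega(cw^ph+w\Delta h)\varphi^k\le CR^{-2}\int_\Omega wh\varphi^{k/p}
\le\frac c2\int_\Omega w^ph\varphi^k+CR^{-p\alpha}\int_{\Omega_{3R}}h.$$
If $h=1$, this is the claim for $s=p$, and H\"older's inequality gives the smaller values of $s$.
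If $h=x_n^{1+\nu}$, it yields
$$\int_{\Omega_{2R}}\bigl(w^px_n^{1+\nu}+wx_n^{\nu-1}\bigr)\le CR^{n+1+\nu-p\alpha}=CR^{n-s\alpha}.$$
The integrand is at least
$(w^px_n^{1+\nu})^{\frac{1-\nu}2}(wx_n^{\nu-1})^{\frac{1+\nu}2}=w^s$.
\end{proof}

\subsection{Conclusion}

{\bf Step 1.} {\it Choice of exponents.}
The assumption on $p_0$ allows us to fix $s=s(n,p_0)$ with
$$\max\Bigl\{1,\frac{(n-1)(p_0-1)}2\Bigr\}<s<
\begin{cases}p_0&\hbox{if }\Omega=\R^n,\\ (p_0+1)/2&\hbox{if }\Omega=\R^n_+.\end{cases}$$
For small $\eps_0$, we have $s<q$ and Lemma~\ref{apriori} applies to $s$. Put
$$\tau=n-s\alpha,\qquad\theta=\frac{p+1-q}{p+1-s}\in(0,1),\qquad A=(p+1)\alpha-n.$$
Note that $A>0$, since $p<p_S$. We claim that, for small $\eps_0=\eps_0(n,p_0)$,
\begin{equation}\label{cond}
\kappa\theta>1\qquad\hbox{and}\qquad\kappa\theta\tau<1.
\end{equation}
By continuity it is enough to check this at $p=q=p_0$. There $\tau<1$ by the choice of $s$, while
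$\kappa=(A+1)/\alpha$ and $\theta=\alpha/(A+\tau)$, with $A+\tau>0$. Consequently,
$$\kappa\theta=\frac{A+1}{A+\tau}>1,\qquad\kappa\theta\tau=\frac{A\tau+\tau}{A+\tau}<1.$$

\smallskip
{\bf Step 2.} {\it Contradiction.}
Suppose $U\not\equiv0$, so that $H(R)\ge c$ for large $R$. Since $q=\theta s+(1-\theta)(p+1)$,
H\"older's inequality and Lemma~\ref{apriori} give
$$\int_{\Omega_{3R}}w^q\le CR^{\theta\tau}H(3R)^{1-\theta},\qquad
R^{-2}\int_{\Omega_{3R}}w\le CR^{n-2-\alpha}=CR^{n-p\alpha}.$$
For large $R$ the second bound is dominated by the first, because
$n-p\alpha\le n-q\alpha=\theta\tau-(1-\theta)A\le\theta\tau$.

Define $\lambda$ by $\lambda^\kappa=KH(3R)/R$. For large $R$ we have
$\lambda^{-b}\le CR^{b/\kappa}\le R$, so Proposition~\ref{key} yields
\begin{equation}\label{feed}
H(R)\le C\bigl(H(3R)/R\bigr)^{1/\kappa}R^{\theta\tau}H(3R)^{1-\theta}.
\end{equation}
Since $H(R)\le CR^n$, the inequality $H(3R)>3^{n+1}H(R)$ cannot hold for all large $R$. Hence there
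are $R_j\to\infty$ with $H(3R_j)\le3^{n+1}H(R_j)$, and \eqref{feed} becomes
$$H(R_j)^{\kappa\theta-1}\le CR_j^{\kappa\theta\tau-1}.$$
By \eqref{cond}, the left side stays away from zero and the right side tends to zero. This
contradiction proves Theorem~\ref{thm1}.\qed

\begin{remark}
In the whole space one may also take $s=q$ and $\theta=1$ in Step~2. The conclusion then holds
under the explicit conditions $1<q\le p<p_S$, $\kappa>1$ and $\kappa(n-q\alpha)<1$. For $q=p$ these
say exactly that $1<p<p^*$.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{proof2}

Let $\Omega=\R^n_+$ and $1<p_0<p^*$. We may assume $n\ge3$, since otherwise Theorem~\ref{thm1}
applies. The plan is that of Dancer and Weth \cite{DW}: decay away from the boundary, a Harnack
type bound, and a variational identity. As rescaling is not available, the decay is derived from
Proposition~\ref{key}.

We keep the notation of Section~\ref{proof1} and set
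$$\beta=\frac{q\alpha-n+1}{\kappa-1},\qquad\gamma=\frac{\beta\kappa-1}{\kappa-b},\qquad\eta=1-b\gamma.$$
At $p=q=p_0$ we have $\kappa>1$, $\beta=\gamma=\alpha>(n-2)/2$ and $\eta=0$. We can thus choose
$\eps_0(n,p_0)$ so that
\begin{equation}\label{cond2}
\kappa>1,\qquad 2\gamma\ge n-2,\qquad 2(n+1)\eta<1/n.
\end{equation}
The inequality $bq\alpha\le p$ is equivalent to $b\beta\le1$. It implies $\gamma\le\beta$ and
$\eta\ge0$.

\smallskip
{\bf Step 1.} {\it Decay away from the boundary.} We show that
\begin{equation}\label{decay}
w(x)\le C(1+x_n)^{-\gamma}.
\end{equation}
The whole space proofs of Proposition~\ref{key} and Lemma~\ref{apriori} use the equation only in
$B_{3R}$. They therefore apply, with uniform constants, to balls in the interior of $\Omega$. So,
if $R\ge1$, $x_n\ge7R$, $\lambda^{-b}\le R$ and $\lambda^\kappa\ge KR^{-1}\int_{B_{3R}(x)}w^{p+1}$, then
\begin{equation}\label{interior}
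\int_{B_R(x)}w^{p+1}\le C\lambda\bigl(R^{n-q\alpha}+R^{n-p\alpha}\bigr)\le C\lambda R^{n-q\alpha}.
\end{equation}
Given $L\ge1$, let $S$ be the least number $\ge1$ such that
\begin{equation}\label{S}
\int_{B_R(x)}w^{p+1}\le SR^{1-\beta\kappa}\qquad\hbox{whenever }\ 1/2\le R\le L,\quad x_n\ge7R.
\end{equation}
It is finite because $w$ is bounded. Let $1\le R\le L$ and $x_n\ge7R$. Cover $B_{3R}(x)$ by $C(n)$
balls of radius $R/2$ centered in it. Each of them is admissible in \eqref{S}, so
$\int_{B_{3R}(x)}w^{p+1}\le CSR^{1-\beta\kappa}$. As $b\beta\le1$, we may use \eqref{interior} with
$\lambda=C_2S^{1/\kappa}R^{-\beta}$ and a large constant $C_2$. This gives
$$\int_{B_R(x)}w^{p+1}\le CS^{1/\kappa}R^{n-q\alpha-\beta}=CS^{1/\kappa}R^{1-\beta\kappa}.$$
The same bound is trivial for $1/2\le R\le1$. Hence $S\le CS^{1/\kappa}$, and $S$ is bounded
independently of $L$.

Now let $x_n=7R\ge7$. Either $w(x)\le R^{-\beta}\le R^{-\gamma}$, or $w(x)^{-b}\le R$. In the second
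case Lemma~\ref{conc} and \eqref{S} give $w(x)^{\kappa-b}\le CR^{1-\beta\kappa}$, that is,
$w(x)\le CR^{-\gamma}$. Since $w$ is bounded, \eqref{decay} follows. In particular,
\begin{equation}\label{pot}
w^{q-1}\le C(1+x_n)^{2\eta-2}\le CR^{2\eta}x_n^{-2}\qquad\hbox{in }\Omega_{4R},\quad R\ge1.
\end{equation}

\smallskip
{\bf Step 2.} {\it A bound by the normal derivative.} Let $g(x')=\partial_nw(x',0)$. We show that
\begin{equation}\label{hopf}
w(x)\le CR^{n\eta}\,x_n\,g(x')\qquad\hbox{for }x=(x',x_n)\in\Omega_{3R},\quad R\ge1.
\end{equation}
Put $t=x_n$ and $r=R^{-\eta}t/4$, and let $\bar w$ be the average of $w$ over $B_{t/4}(x)$. By
\eqref{sub} and \eqref{pot}, $\Delta w\ge-C_3^2r^{-2}w$ in $B_r(x)$ for some constant $C_3$. Thus
$w(y)\cosh(C_3z/r)$ is subharmonic in $(y,z)\in B_r(x)\times\R$, and the mean value inequality in
$\R^{n+1}$ gives
$$w(x)\le Cr^{-n}\int_{B_r(x)}w\le CR^{n\eta}\,\bar w.$$
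On the other hand, $w$ is superharmonic in $\Omega$. For $|y-x|\le t/4$ we have
$B_{t/4}(x)\subset B_{t/2}(y)\subset\Omega$, so $w(y)\ge2^{-n}\bar w$. By the maximum principle,
$$w(y)\ge c\,\bar w\,\bigl((t/|y-x|)^{n-2}-1\bigr)\qquad\hbox{for }t/4\le|y-x|\le t.$$
Both sides vanish at $y=(x',0)$. Hence $g(x')\ge c\bar w/t$, and \eqref{hopf} follows.

\smallskip
{\bf Step 3.} {\it Conclusion.} The vector field
$$\Theta=2F(U)\mathbf e_n+\sum_id_i\bigl(2\partial_nu_i\nabla u_i-|\nabla u_i|^2\mathbf e_n\bigr)$$
is divergence free, and $\Theta_n=\sum_id_i(\partial_nu_i)^2\ge cg^2$ on $\partial\Omega$. Let
$G(R)=\int_{|x'|<R}g^2\,dx'$. We test $\nabla\cdot\Theta=0$ with $\varphi_{R/2}$, and then
$\Delta(u_i^2/2)=|\nabla u_i|^2+u_i\Delta u_i$ with $\varphi_R$. This gives
$$G(R)\le\frac CR\int_{\Omega_{2R}}\bigl(|\nabla U|^2+w^{q+1}\bigr)
\le\frac CR\int_{\Omega_{3R}}\bigl(w^{q+1}+R^{-2}w^2\bigr).$$
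For $R\ge1$ it follows that $G(R)\le CR^{n-1}$ and, by \eqref{pot}, that
$$G(R)\le CR^{2\eta-1}\int_{\Omega_{3R}}x_n^{-2}w^2.$$
Split the last integral at $x_n=T:=R^{1-1/n}$. By \eqref{hopf}, the lower part is at most
$CR^{2n\eta}\,T\,G(3R)$. By \eqref{decay} and $2\gamma\ge n-2$, the upper part is at most
$CR^{n-1}T^{1-n}=CT$. Therefore
$$G(R)\le CR^{2(n+1)\eta-1/n}\bigl(G(3R)+1\bigr),$$
where the exponent is negative by \eqref{cond2}.

If $G\not\equiv0$, its polynomial growth provides $R_j\to\infty$ with $G(3R_j)\le3^nG(R_j)$. Then
$G(R_j)\to0$, which is impossible since $G$ is nondecreasing. Thus $g\equiv0$, and \eqref{hopf}
gives $U\equiv0$.\qed

\end{document}
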